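# Blocks and simple baby Verma modules for reductive Lie algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the blocks of every reduced enveloping algebra of the Lie algebra of every connected reductive group, in every positive characteristic. This proves Humphreys' conjecture on blocks without hypotheses. In the same generality we classify the simple baby Verma modules, that is, we determine the Azumaya locus. For regular nilpotent characters in standard Levi form we compute the dimensions of all simple modules from the mod $p$ cohomology of Langlands dual flag manifolds. Finally, we prove that Brown and Gordon's necessary condition for the simplicity of a quantum baby Verma module is sufficient.

## 1. Introduction

### Notation

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. Fix opposite Borel subgroups $B=TN$ and $TN^-$, and write $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$. The symbols $\Phi,\Phi^+,W,\rho$ have their usual meaning, and $n=|\Phi^+|$. Let $e_\alpha,f_\alpha,h_\alpha$ be Chevalley generators and $u_\alpha(t)$ the root elements. We regard $\mathfrak h^*$ as the set of linear forms on $\mathfrak g$ that vanish on $\mathfrak n^-\oplus\mathfrak n$.

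Let $U=U(\mathfrak g)$, with centre $\mathcal Z$, $p$-centre $\mathcal Z_0$ and reduced enveloping algebras $U_\chi$. Every $\chi\in\mathfrak g^*$ is conjugate into $\mathfrak n^\perp$ (see §3). For $\chi\in\mathfrak n^\perp$ put
$$\Lambda_\chi=\{\lambda\in\mathfrak h^*:\lambda(h)^p-\lambda(h^{[p]})=\chi(h)^p\text{ for all }h\in\mathfrak h\}.$$
For $\lambda\in\Lambda_\chi$, the baby Verma module $Z_\chi(\lambda)=U_\chi\otimes_{U_\chi(\mathfrak b)}k_\lambda$ has dimension $p^n$.

Set $w\cdot\lambda=w\lambda+(w\rho-\rho)$ and $a_\alpha(\lambda)=\lambda(h_\alpha)+\langle\rho,\alpha^\vee\rangle\in k$. Define
$$\Phi_\chi=\{\alpha:\chi(h_\alpha)=0\}=\{\alpha:a_\alpha(\lambda)\in\mathbb F_p\},\qquad \Phi_\lambda=\{\alpha:a_\alpha(\lambda)=0\}.$$
Let $\Pi_\chi$ be the base of $\Phi_\chi^+=\Phi_\chi\cap\Phi^+$. Let $W_\chi$ and $W_\lambda^\circ$ be the Weyl groups of $\Phi_\chi$ and $\Phi_\lambda$. Put $W_\lambda=\{w\in W_\chi:w\cdot\lambda=\lambda\}$, which contains $W_\lambda^\circ$.

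Call $\chi\in\mathfrak n^\perp$ *normal* if $\chi(f_\beta)=0$ for all $\beta\in\Phi^+\setminus\Phi_\chi$. This is the Jordan form of [KW]. It can always be reached by conjugation under $N$ (Lemma 2), which merely twists $Z_\chi(\lambda)$ by an automorphism. A normal $\chi$ is *regular* if $\chi(f_\beta)\ne0$ for all $\beta\in\Pi_\chi$.

### Previous results

The *standard hypotheses* are: (A) the derived group of $G$ is simply connected; (B) $p$ is good; (C) $\mathfrak g$ has a nondegenerate invariant form.

Humphreys conjectured that for nilpotent $\chi$ the blocks of $U_\chi$ correspond to the dot orbits of $W$ on $\Lambda_\chi$.

- Brown and Gordon [BG, 3.18] determined the blocks for all $\chi$ under the standard hypotheses with $p>2$. Gordon [Go] added $p=2$.
- Braun [Br] proved the conjecture for $\mathfrak{sl}_r$ with $p\mid r$. He showed that the description by $W$-orbits fails for some semisimple $\chi$ when $p=r=3$.
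- Westaway [We] proved the conjecture under (A) and (C), and for $G_2$ with $p=3$.

These results leave open, for example, the simply connected groups of types $B,C,D,F_4,E_7$ for $p=2$ and of type $E_6$ for $p=3$.

Under the standard hypotheses, the simple baby Verma modules are known from Friedlander and Parshall [FP], as corrected in [BG, 3.13]. In particular they are all simple when $\chi$ is regular. Beyond these hypotheses, Liu, Shu and Wen [LSW] treated regular and subregular nilpotent characters of $\mathfrak{sl}_r$ with $p\mid r$. For regular nilpotent characters in exceptional types, Westaway [We, Appendix] obtained divisibility bounds, proved simplicity for $G_2$ with $p=3$, and detected failure of simplicity in a few cases.

For quantum groups, [BG, 4.12] gives a necessary condition for simplicity and leaves its sufficiency open. I know of no later proof of sufficiency.

### New results

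Theorems A, B and C make no assumption on $G$ or $p$.

**Theorem A.** *Let $\chi\in\mathfrak n^\perp$. Each $Z_\chi(\lambda)$ lies in a single block of $U_\chi$. The modules $Z_\chi(\lambda)$ and $Z_\chi(\mu)$ lie in the same block if and only if $\mu\in W_\chi\cdot\lambda$. Thus the blocks correspond to the dot orbits of $W_\chi$ on $\Lambda_\chi$.*

For nilpotent $\chi$ we have $W_\chi=W$, and this is Humphreys' conjecture. In general $W_\chi$ can be smaller than the stabiliser of $\chi|_{\mathfrak h}$ in $W$, which explains Braun's example.

**Theorem B.** *Let $\chi$ be normal and $\lambda\in\Lambda_\chi$. Then $Z_\chi(\lambda)$ is simple if and only if the following three conditions hold.*

1. *For each irreducible component $\Psi$ of $\Phi_\chi$, either $\Psi\subseteq\Phi_\lambda$, or $\chi(f_\beta)\neq0$ for all $\beta\in\Pi_\chi\cap\Psi$.*
2. *$W_\lambda=W_\lambda^\circ$.*
3. *$\mathbb Z\Phi_\chi/\mathbb Z\Phi_\lambda$ has no $p$-torsion.*

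Conditions 2 and 3 come from a multiplicity formula. Let $\mathsf K\supset\mathsf T$ be the compact connected group and maximal torus with root datum dual to that of $G$. The closed subsystems $\Phi_\lambda^\vee\subseteq\Phi_\chi^\vee$ define connected subgroups $\mathsf T\subseteq\mathsf K_\lambda\subseteq\mathsf K_\chi$. Put $\mathcal F_\lambda=\mathsf K_\lambda/\mathsf T\subseteq\mathcal F_\chi=\mathsf K_\chi/\mathsf T$. Cohomology has coefficients in $k$ unless stated otherwise.

**Theorem C.** *Let $\chi$ be regular, let $\lambda\in\Lambda_\chi$, and put*
$$m=[W_\lambda:W_\lambda^\circ]\cdot\dim_k\big(H^*(\mathcal F_\lambda)\otimes_{H^*(\mathcal F_\chi)}k\big).$$
*Then $\dim\operatorname{End}_U Z_\chi(\lambda)=m$, and $Z_\chi(\lambda)$ has length at most $m$.*

*Suppose also that $\chi(f_\beta)=0$ for every non-simple $\beta\in\Phi^+$, as for the standard regular nilpotent character. Then the block of $Z_\chi(\lambda)$ has exactly one simple module, and its dimension is $p^n/m$.*

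For example, $E_8$ in characteristic $5$ has a simple module of dimension exactly $5^{119}$ with regular nilpotent $p$-character, although $n=120$ (§5).

The quantum result is Theorem D in §6.

The proofs use Müller's theorem as in [BG], Rudakov's product formula [Ru], the differential operators of [BMR], a version of the Gelfand–Graev action of $W$, and the nil-Hecke ring of [De, KK]. The main new step is Proposition 6.

## 2. Preliminaries

We use the following facts, which hold for all $p$.

- **(F1)** $\mathcal Z$ is a normal domain, finite over $\mathcal Z_0$ [Za].
- **(F2)** Two simple $U_\chi$-modules lie in the same block if and only if $\mathcal Z$ acts on them by the same character (Müller; see [BG, 2.10]).
- **(F3)** If a simple $U$-module has the largest possible dimension $d$, and $M\subset\mathcal Z$ is its central annihilator, then $U/MU\cong\operatorname{Mat}_d(k)$ [BGl, Prop. 3.1].
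- **(F4)** $U_\chi$ is self-injective. For $\chi\in\mathfrak n^\perp$, each simple $U_\chi$-module is a quotient of some $Z_\chi(\lambda)$ [Ja].

**Reduction to (A).** There is a central extension $1\to T'\to\tilde G\to G\to1$ with $T'$ a torus and $\tilde G$ satisfying (A). The algebra $U_0(\operatorname{Lie}T')$ is semisimple and central in $U_\chi(\tilde{\mathfrak g})$. Hence $U_\chi(\mathfrak g)$ is a direct factor of $U_\chi(\tilde{\mathfrak g})$. Pullback preserves baby Verma modules, the dot action, and all the root systems and groups defined above.

So **we assume (A) in §§2–5.** It passes to Levi subgroups, and it implies $h_\alpha\neq0$ for all $\alpha$.

**Lemma 1.** *Let $\chi\in\mathfrak n^\perp$, and let $L$ be a standard Levi subgroup with $\Phi_\chi\setminus\Phi_L\subseteq\Phi_\lambda$. Then $Z_\chi(\lambda)$ is simple if and only if the baby Verma module $Z^L_\chi(\lambda)$ of $\mathfrak l=\operatorname{Lie}L$ is simple.*

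*Proof.* "Only if" follows from exactness of parabolic induction.

For the converse, take a reduced expression $w_Lw_0=s_{\alpha_1}\cdots s_{\alpha_l}$, where $w_L$ and $w_0$ are the longest elements. Put $w_j=s_{\alpha_1}\cdots s_{\alpha_j}$ and $\beta_j=w_{j-1}\alpha_j$. The $\beta_j$ enumerate $\Phi^+\setminus\Phi_L$. Set
$$\mathbf e=e_{\beta_1}^{p-1}\cdots e_{\beta_l}^{p-1},\qquad \mathbf f=f_{\beta_l}^{p-1}\cdots f_{\beta_1}^{p-1}.$$
We claim that the canonical generator $v$ of $Z_\chi(\lambda)$ satisfies
$$\mathbf e\mathbf f\,v=\prod_j\big(1-a_{\beta_j}(\lambda)^{p-1}\big)\,v.\tag{1}$$

Since $\mathbf e\mathbf f\in U(\mathfrak h)+U\mathfrak n$, it acts on $v$ by a scalar that depends only on $\lambda$. So we may compute with $\chi\in\mathfrak h^*$. By induction, $f_{\beta_{j-1}}^{p-1}\cdots f_{\beta_1}^{p-1}v$ is killed by $w_{j-1}\mathfrak n$ and has weight $\lambda+\rho-w_{j-1}\rho$. Thus $h_{\beta_j}$ acts on it by $a-1$, where $a=a_{\beta_j}(\lambda)$. Hence $e_{\beta_j}^{p-1}f_{\beta_j}^{p-1}$ acts on it by $\prod_{i=1}^{p-1}i(a-i)=1-a^{p-1}$. This proves (1). By hypothesis the scalar in (1) is nonzero.

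Let $\mathfrak u^-=\sum_j kf_{\beta_j}$. A central cocharacter of $L$ degenerates $\chi$ to a form that vanishes on $\mathfrak u^-$ and has the same restriction to $\mathfrak l$. Simplicity is an open condition, so we may assume $\chi(\mathfrak u^-)=0$.

Then $Z_\chi(\lambda)=U_0(\mathfrak u^-)\otimes Z_\chi^L(\lambda)$, and the local algebra $U_0(\mathfrak u^-)$ has the $L$-stable socle $k\mathbf f$. So the $\mathfrak u^-$-invariants form the simple $\mathfrak l$-module $\mathbf f\otimes Z^L_\chi(\lambda)$. Every nonzero submodule therefore contains $\mathbf fv$, and contains $v$ by (1). ∎

**Lemma 2.**

(a) *Fix $\eta\in\mathfrak h^*$. There is a $T$-equivariant morphism $\chi\mapsto\chi^\natural$ from $\eta+\mathfrak b^\perp$ to itself such that $\chi^\natural$ is normal and $N$-conjugate to $\chi$.*

(b) *If $\chi$ is normal and $w\Phi_\chi^+\subseteq\Phi^+$, then $w\chi$ is normal, and $Z_{w\chi}(w\cdot\lambda)$ is the twist of $Z_\chi(\lambda)$ by (a representative of) $w$.*

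(c) *For $J\subseteq\Pi_\chi$, there is such a $w$ for which $w(\Phi\cap\mathbb QJ)$ is the root system of a standard Levi subgroup.*

*Proof.* (a) Run through $\beta\in\Phi^+\setminus\Phi_\eta$ in order of increasing height. Conjugation by $u_\beta(t)$ changes $\chi(f_\beta)$ by $\pm t\eta(h_\beta)$. It does not change $\chi(f_\gamma)$ for any other $\gamma$ of height at most that of $\beta$. At each step choose the unique $t$ that makes $\chi(f_\beta)$ zero.

(b) By induction on length we may take $w=s_\alpha$, with $\alpha$ simple and not in $\Phi_\chi$. Then $\chi(f_\alpha)=0$. The vector $f_\alpha^{p-1}v$ is killed by $s_\alpha\mathfrak n$, has weight $\lambda+\alpha$, and generates the module because $1-a_\alpha(\lambda)^{p-1}\ne0$. Finally, $s_\alpha(\lambda+\alpha)=s_\alpha\cdot\lambda$.

(c) Take a generic real coweight $z$ that vanishes on $J$ and is positive on $\Pi_\chi\setminus J$. Let $w$ carry the positive system $\{\alpha:\alpha(z)>0\}\cup(\Phi^+\cap\mathbb QJ)$ to $\Phi^+$. ∎

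Let $\mathfrak h^*_{\rm reg}=\{\eta\in\mathfrak h^*:\Phi_\eta=\emptyset\}$ and $c=\prod_{\alpha>0}(1-a_\alpha^{p-1})$. The PBW monomials with exponents less than $p$ form a $\mathcal Z_0$-basis of $U$. Let $\mathsf t:U\to\mathcal Z_0$ be the coefficient of the top monomial, with the normalisation fixed below.

**Lemma 3.** *The form $\mathsf t$ is a $G$-equivariant trace. For $\eta\in\mathfrak h^*_{\rm reg}$ we have $U_\eta=\prod_{\mu\in\Lambda_\eta}\operatorname{End}_kZ_\eta(\mu)$. On this algebra,*
$$\mathsf t=\sum_\mu c(\mu)^{-1}\operatorname{tr}_{Z_\eta(\mu)}.\tag{2}$$

*Proof.* On each $U_\chi$, the form $\mathsf t$ is the projection to the one-dimensional top piece of the associated graded algebra. Both $G$ and $\operatorname{ad}\mathfrak g$ act trivially on that piece. This gives the first assertion.

The $Z_\eta(\mu)$ are simple by Lemma 1 with $L=T$. They are pairwise non-isomorphic, since their $\mathfrak n^-$-coinvariants are $k_\mu$. Counting dimensions gives the decomposition of $U_\eta$.

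Take $\mathbf e,\mathbf f$ for $L=T$, and let $1_\mu\in U_\eta(\mathfrak h)$ be the idempotent of $\mu$. The value $\mathsf t(\mathbf e\mathbf f1_\mu)$ is a nonzero constant independent of $\eta$ and $\mu$; we normalise it to be $1$. Since $\mathbf f$ kills $\mathfrak n^-Z_\eta(\mu')$, formula (1) shows that $\mathbf e\mathbf f1_\mu$ has trace $\delta_{\mu\mu'}c(\mu)$ on $Z_\eta(\mu')$. This proves (2). ∎

## 3. Blocks

Let $\tilde{\mathfrak g}^*=\{(gB,\chi):\chi(g\mathfrak n)=0\}$. Let $\pi:\tilde{\mathfrak g}^*\to\mathfrak g^*$ be the projection, which is proper, and denote its fibres by $\mathcal B_\chi\subseteq G/B$. Put $\nu(gB,\chi)=(g^{-1}\chi)|_{\mathfrak h}$.

For $\chi\in\mathfrak n^\perp$, the matrix $\big(\chi([e_\beta,f_\gamma])\big)$ is triangular when the roots are ordered by height. So on the chart $N^-\times\mathfrak n^\perp$,
$$\operatorname{Jac}(\pi)=\pm\prod_{\beta>0}\nu(h_\beta).\tag{3}$$
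In particular $\pi$ is dominant, hence surjective.

For a simple root $\alpha$, an *$\alpha$-line* is a fibre of $G/B\to G/P_\alpha$. If $\chi\in\mathfrak n^\perp$, the identity $\operatorname{Ad}(u_{-\alpha}(t))e_\alpha=e_\alpha-th_\alpha-t^2f_\alpha$ gives
$$u_{-\alpha}(t)B\in\mathcal B_\chi\iff t\big(\chi(h_\alpha)+t\chi(f_\alpha)\big)=0,\qquad s_\alpha B\in\mathcal B_\chi\iff\chi(f_\alpha)=0.\tag{4}$$

**Lemma 4.** *If $\chi$ is regular, then $\mathcal B_\chi=\{w^{-1}B:w\Phi_\chi^+\subseteq\Phi^+\}$. In particular $\mathcal B_\chi$ is finite.*

*Proof.* In any fibre $\mathcal B_{\chi'}$, two points are joined by a sequence of points of the fibre in which consecutive ones lie on a common line. To see this, conjugate the two points to $B$ and $wB$. If $w\neq1$, choose a simple $\alpha$ with $f_\alpha\in w\mathfrak n$. By (4), $s_\alpha B$ is in the fibre, and it is closer to $wB$.

The stated set lies in $\mathcal B_\chi$, so it suffices to show that it is closed under such steps. After conjugating by $w$ we may start at $B$. If the simple root $\alpha$ lies in $\Phi_\chi$, then by (4) the $\alpha$-line meets $\mathcal B_\chi$ only in $B$. Otherwise it meets $\mathcal B_\chi$ in $B$ and $s_\alpha B$, and both belong to the stated set. ∎

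The triangular calculation in Lemma 2(a) shows that $(gT,\eta)\mapsto(gB,g\eta)$ identifies $G/T\times\mathfrak h^*_{\rm reg}$ with $\nu^{-1}(\mathfrak h^*_{\rm reg})$. The group $W$ acts there by $w(gT,\eta)=(gw^{-1}T,w\eta)$. By (3) and Lemma 4, $\pi$ is generically Galois with group $W$.

Let $\tilde{\mathfrak g}^*\xrightarrow{q}Y\to\mathfrak g^*$ be the Stein factorisation. Then $q$ has connected fibres, and $Y$ is the normalisation of $\mathfrak g^*$ in $k(\tilde{\mathfrak g}^*)$. So $G\times W$ acts on $Y$, and $\nu$ descends to a $W$-equivariant map $Y\to\mathfrak h^*$.

**Lemma 5.** *For $\chi\in\mathfrak n^\perp$, the stabiliser of $q(B,\chi)$ in $W$ is $W_\chi$.*

*Proof.* Let $\alpha$ be simple, and suppose $\chi(f_\alpha)\ne0$. Then
$$s_\alpha q(B,\chi)=q(u_{-\alpha}(t)B,\chi),\qquad t=-\chi(h_\alpha)/\chi(f_\alpha).$$
This follows from (4) when $\chi|_{\mathfrak h}\in\mathfrak h^*_{\rm reg}$, and in general by density. So $s_\alpha$ fixes $q(B,\chi)$ for $\chi$ in a dense subset of the hyperplane $\chi(h_\alpha)=0$, hence for all $\chi$ in that hyperplane. Conjugating by $G\times W$, we see that for every root $\beta$, the reflection $s_\beta$ fixes all $y\in Y$ with $\nu(y)(h_\beta)=0$. Thus $W_\chi$ fixes $q(B,\chi)$.

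Conversely, suppose $w$ fixes $q(B,\chi)$, and put $\eta=\chi|_{\mathfrak h}$. Since $\eta\in\overline{T\chi}$, the element $w$ also fixes $q(B,\eta)$. By density, $wq(B,\eta)=q(w^{-1}B,\eta)$. So $B$ and $w^{-1}B$ lie in the same connected component of $\mathcal B_\eta$.

The $T$-stable curves through a fixed point $vB$ are the closures of the orbits $u_\beta(k)vB$ with $-\beta\in v\Phi^+$. Such a curve joins $vB$ to $s_\beta vB$. By the identity preceding (4), it can lie in $\mathcal B_\eta$ only if $\eta(h_\beta)=0$.

For $x\in\mathcal B_\eta$, the fixed points of $\overline{Tx}\subseteq\mathcal B_\eta$ are joined by chains of $T$-stable curves, given by the edges of its moment polytope. Hence they all belong to one coset $W_\eta v$. This coset is a locally constant function of $x$, because $vB\in\overline{Tx}$ exactly when $x$ lies in the open cell $vN^-B/B$. Therefore $w\in W_\eta=W_\chi$. ∎

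**Proof of Theorem A.** Put
$$\tilde X=\{(x,\lambda)\in\tilde{\mathfrak g}^*\times\mathfrak h^*:\lambda\in\Lambda_{\nu(x)}\},$$
and define $X$ in the same way using $Y$. These varieties are finite étale over $\tilde{\mathfrak g}^*$ and $Y$ respectively. They are irreducible, because the variety of pairs $(\eta,\lambda)$ with $\lambda\in\Lambda_\eta$ projects homeomorphically onto the $\lambda$-space. Flat base change gives $k[\tilde X]=k[X]$. The group $W$ acts on $X$, using the dot action on $\lambda$.

To $(gB,\chi,\lambda)\in\tilde X$ attach the $U_\chi$-module induced from the character $g\lambda$ of $g\mathfrak b$. These modules form a vector bundle with a $U$-action. They are generically simple by Lemma 3, so $\mathcal Z$ acts on all of them by scalars. With (F2), this proves the first assertion of the theorem.

We also obtain a morphism $\zeta:X\to\operatorname{Spec}\mathcal Z$. It is $W$-invariant, by Lemma 2(b) applied to elements of $\mathfrak h^*_{\rm reg}$ and by density.

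The induced map $X/W\to\operatorname{Spec}\mathcal Z$ is finite. By Lemma 3 and (F2) it is bijective over the dense open set $G\mathfrak h^*_{\rm reg}$. So the extension of function fields is purely inseparable. Since $\mathcal Z$ is normal, every element of $k[X/W]$ has a $p^j$-th power in $\mathcal Z$ for some $j$. Hence the map is bijective everywhere.

Thus $Z_\chi(\lambda)$ and $Z_\chi(\mu)$ have the same central character if and only if $\mu=w\cdot\lambda$ for some $w$ fixing $q(B,\chi)$. Lemma 5, (F2) and (F4) finish the proof. ∎

By Lemma 3 and (F4), the largest dimension of a simple $U$-module is $p^n$. So (F3) gives:

**(S)** Whether the module attached to a point of $\tilde X$ is simple depends only on its central character.

## 4. Proof of Theorem C

Let $\chi$ be regular, so that $\mathcal B_\chi$ is finite. After conjugating by a general element of $N$, we may assume $\mathcal B_\chi\subset N^-B/B$. We no longer need $\chi$ to be normal.

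### 4.1. Differential operators

Let $\mathcal D=D(N^-)\otimes\operatorname{Sym}(\mathfrak h)$ be the ring of $T$-invariant crystalline differential operators on the open set $N^-\times T\subset G/N$. Here $D(N^-)$ is the $n$-th Weyl algebra. Left translation gives a homomorphism $U\to\mathcal D$.

For $h\in\mathfrak h$, let $h'$ be the vector field obtained by letting $h$ act on the factor $T$ alone. Put $\hat h=h'-2\rho(h)$.

The following facts hold in every characteristic [BMR, §§1.3, 2.2, 2.3].

- The $p$-centre $C$ of $\mathcal D$ is the coordinate ring of the Frobenius twist of $\tilde{\mathfrak g}^*|_{N^-B/B}$.
- The map $\mathcal Z_0\to C$ is pullback along $\pi$.
- $\mathcal D$ is Azumaya of degree $p^n$ over its centre, which is the finite étale $C$-algebra generated by the $\hat h$.

The simple $\mathcal D$-module at $(B,\chi)$ on which each $\hat h$ acts by $\mu(h)$ is $Z_\chi(\mu)$. Indeed, it is generated over $U(\mathfrak n^-)$ by a vector killed by the maximal ideal of $1\in N^-$. On this vector $\mathfrak n$ acts by zero and $h$ acts by $h'-2\rho(h)$. The other points of the chart are obtained by $N^-$-translation.

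We regard $a_\beta$ as the central element $\hat h_\beta+\langle\rho,\beta^\vee\rangle$ of $\mathcal D$.

### 4.2. An action of $W$

Let $\alpha$ be simple, with Levi subalgebra $\mathfrak l$. Write $N^-=N'\cdot u_{-\alpha}(k)$, where $N'$ is the unipotent radical opposite to $P_\alpha$. Let $x$ be the coordinate on the second factor.

The action of $\mathfrak g$ on $G/R_u(P_\alpha)$ commutes with right translation by the Levi subgroup. Hence $U\to\mathcal D$ factors through $D(N')\otimes U(\mathfrak l)$, where $\mathfrak l$ acts by the usual rank one formulas
$$f_\alpha\mapsto f:=-\partial_x,\qquad h\mapsto h'+\alpha(h)x\partial_x,\qquad e_\alpha\mapsto e:=x^2\partial_x+xh'_\alpha .$$
Put $a=a_\alpha=h'_\alpha-1$ and $\vartheta=fx$. Then $h\mapsto h'-\alpha(h)(\vartheta+1)$, and $fe=\vartheta(a-\vartheta)$.

Define an involution $\sigma_\alpha$ of $\mathcal D[f^{-p}]$ that fixes $D(N')$ and $f$ and sends
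$$x\mapsto x-af^{-1},\qquad h'\mapsto h'-\alpha(h)a .$$
It sends $a$ to $-a$ and $\vartheta$ to $\vartheta-a$. So it fixes the image of $\mathfrak l$, and therefore the image of $U$. It acts on the $\hat h$ through the dot action of $s_\alpha$. It is congruent to the identity modulo $a$.

Since $f^px^p=\vartheta^p-\vartheta$, we have $\sigma_\alpha(x^p)=x^p-(a^p-a)f^{-p}$. Thus $\sigma_\alpha$ preserves $C[f^{-p}]$. On $\operatorname{Frac}C$ it induces a nontrivial element of the Galois group $W$ that preserves the projection to $G/P_\alpha$. That element is $s_\alpha$.

By Lemma 3, $U$ spans $\mathcal D\otimes_C\operatorname{Frac}C$ over $\operatorname{Frac}C$. So a product of the $\sigma_\alpha$ that is trivial on $\operatorname{Frac}C$ is the identity. Therefore $s_\alpha\mapsto\sigma_\alpha$ defines an action of $W$.

### 4.3. Completion

Let $R$ be the completion of $\mathcal Z_0$ at $\chi$. A hat on $U$, $\mathcal D$ or $C$ denotes the tensor product with $R$ over $\mathcal Z_0$. The map $\pi$ is proper, and $\mathcal B_\chi$ is a finite subset of the chart. So $\hat C$ is finite over $R$ and is the product of the completed local rings of $C$ at the points of $\mathcal B_\chi$.

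At $(uB,\chi)$, with $u\in N^-$, the element $f^p$ takes the value $\chi(\operatorname{Ad}(u)f_\alpha)^p$. If this were zero, then $us_\alpha B\in\mathcal B_\chi$ by (4), although $us_\alpha B\notin N^-B/B$. So $f^p$ is a unit of $\hat C$.

Hence $W$ acts on $\hat{\mathcal D}$, fixing the image of $\hat U$. Conjugating from the simple roots, we get
$$s_\beta\equiv1\pmod{a_\beta\hat{\mathcal D}}\quad\text{for every root }\beta.\tag{5}$$

Let $(A,\mathfrak m)$ be the factor of $\hat C$ at $(B,\chi)$. Both $A$ and $R$ are regular local rings, so $A$ is free over $R$. Put $K=\operatorname{Frac}A$ and $F=\operatorname{Frac}R$. By Lemma 5, $K/F$ is Galois with group $W_\chi$.

Since $A$ is complete with residue field $k$,
$$\mathcal D\otimes_CA=\prod_{\mu\in\Lambda_\chi}\operatorname{End}_A(\mathcal V_\mu),\qquad \mathcal V_\mu/\mathfrak m\mathcal V_\mu\cong Z_\chi(\mu),$$
with each $\mathcal V_\mu$ free over $A$. An element $w\in W_\chi$ carries the factor $\mu$ to the factor $w\cdot\mu$. In particular,
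$$Z_\chi(w\cdot\mu)\cong Z_\chi(\mu)\quad\text{for }w\in W_\chi.\tag{6}$$

On the factor $\mu$, write $\hat h=\mu(h)+\xi(h)$. When $h^{[p]}=h$, the element $\xi(h)$ is the unique root in $\mathfrak m$ of $z^p-z=\hat h^p-\hat h-\chi(h)^p$. So the linear map $\xi:\mathfrak h\to\mathfrak m$ is independent of $\mu$ and is $W_\chi$-equivariant.

For $\beta\in\Phi_\chi$ put $\xi_\beta=\xi(h_\beta)$, which is nonzero. Let $\Delta_\chi$ and $\Delta_\lambda$ be the products of the $\xi_\beta$ over $\Phi_\chi^+$ and over $\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$.

The different of a finite flat complete intersection is generated by its Jacobian. So (3) gives
$$\{z\in K:\operatorname{Tr}_{K/F}(zA)\subseteq R\}=\Delta_\chi^{-1}A.\tag{7}$$
On the factor $\lambda$, the element $c=\prod(1-a_\beta^{p-1})$ takes a value
$$c_\lambda\in A^\times\cdot\Delta_\chi/\Delta_\lambda.\tag{8}$$

Write $\mathcal V=\mathcal V_\lambda$. *It is a projective $\hat U$-module.* Indeed, the simple $\hat U$-modules have finite projective dimension by flat base change from $U$. So $\hat U$ has finite global dimension. Since $\mathcal V$ is free over $R$, a finite projective resolution of $\mathcal V$ reduces to one of $\mathcal V\otimes_Rk$ over $U_\chi$. By self-injectivity, $\mathcal V\otimes_Rk$ is projective. Lifting idempotents and applying Nakayama's lemma shows that $\mathcal V$ is projective.

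### 4.4. Endomorphisms

Write $W_\lambda=W_\lambda^\circ\rtimes\Omega$, where $\Omega$ preserves $\Phi_\lambda^+$. For $\beta$ simple in $\Phi_\lambda^+$, put $\partial_\beta=\xi_\beta^{-1}(1-s_\beta)$. Let $\mathcal H\subset K\rtimes W_\lambda$ be the ring generated by $A$, $\Omega$ and these $\partial_\beta$.

By [De, KK], the elements $\partial_v\omega$, for $v\in W_\lambda^\circ$ and $\omega\in\Omega$, form both a left and a right $A$-basis of $\mathcal H$. Moreover,
$$\partial_v=\pm\prod_{\beta\in\Phi_\lambda^+\cap v(-\Phi_\lambda^+)}\xi_\beta^{-1}\cdot v+\text{terms lower in the Bruhat order}.$$
Each positive root occurs in this product for half of the elements $v$. So the matrices expressing this basis in terms of $W_\lambda$, with coefficients on either side, have determinant
$$\pm\Delta_\lambda^{-|W_\lambda|/2}.\tag{9}$$

For $\beta\in\Phi_\lambda$, the element $a_\beta$ equals $\xi_\beta$ on the factor $\lambda$. So by (5), $\mathcal H$ acts on $\operatorname{End}_A(\mathcal V)$ and on its centre $A$.

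**Proposition 6.** *Let $E=\operatorname{End}_{\hat U}(\mathcal V)$. There is an isomorphism of $A$-bimodules $\Theta:\mathcal H\to E$ such that $\Theta(w)$ is invertible for every $w\in W_\lambda$.*

We do not claim that $\Theta$ is multiplicative.

*Proof. Step 1: construction.* By the Skolem–Noether theorem, $w\in W_\lambda$ acts on $\operatorname{End}_A(\mathcal V)$ as conjugation by a $w$-semilinear bijection $\psi_w$ of $\mathcal V$. This bijection commutes with $\hat U$.

Choose $v_0\in\mathcal V$ and $\varphi\in\operatorname{Hom}_A(\mathcal V,A)$ such that $\varphi(v_0)=1$ and every $\varphi(\psi_w^{-1}v_0)$ is a unit. This is possible because $k$ is infinite. For $z\in\mathcal V$, let $z\otimes\varphi\in\operatorname{End}_A(\mathcal V)$ be the map $y\mapsto\varphi(y)z$. Define
$$\Theta(b)(z)=\big(b\cdot(z\otimes\varphi)\big)(v_0)\qquad(b\in K\rtimes W_\lambda).$$
This is a $K$-bimodule map with $\Theta(1)=1$. We have
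$$\phi_w:=\Theta(w)=w\big(\varphi(\psi_w^{-1}v_0)\big)\psi_w\in E^\times .$$
So all $\Theta(b)$ commute with $\hat U$. Since $\mathcal H$ preserves $\operatorname{End}_A(\mathcal V)$, we get $\Theta(\mathcal H)\subseteq E$. Also $\phi_v\phi_w\in A^\times\phi_{vw}$.

*Step 2: the generic fibre.* By Lemma 3, the modules $\mathcal V_\mu\otimes_AK$ are the distinct simple modules of the split semisimple algebra $\hat U\otimes_RK$. Formula (2) holds on this algebra, because it holds at a dense set of closed points. We have
$$\mathcal V\otimes_RK=\bigoplus_{w\in W_\chi}\mathcal V\otimes_{A,w}K\cong\bigoplus_{w\in W_\chi}\mathcal V_{w\cdot\lambda}\otimes_AK.\tag{10}$$
Hence $\dim_F(E\otimes_RF)=|W_\chi|\,|W_\lambda|$. The $\phi_w$ are semilinear for distinct automorphisms of $K$, so they are $K$-linearly independent. Therefore $E\otimes_RF=\bigoplus_{w\in W_\lambda}K\phi_w$. For $y$ in this algebra, let $y_1\in K$ be the coefficient of $\phi_1=1$.

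*Step 3: integrality.* Realise $\mathcal V$ as a summand of a free $\hat U$-module. Applying $\mathsf t$ to the matrix trace gives a map $\mathsf t_E:E\to R$.

For $w\ne1$, the map $\phi_w$ permutes the summands of (10) and fixes none of them. An element $z\in K$ acts on the summand indexed by $w$ as $w(z)$. The value of $c$ on that summand is $w(c_\lambda)$, since $c$ is $W$-invariant. So (2) gives
$$\mathsf t_E(y)=\operatorname{Tr}_{K/F}(y_1/c_\lambda).$$
Apply this to all elements of $Ay$. By (7) and (8), $\Delta_\lambda y_1\in A$ for all $y\in E$.

*Step 4: surjectivity.* The pairing $\langle y,y'\rangle=\Delta_\lambda(yy')_1$ is left $K$-linear in $y$ and right $K$-linear in $y'$. By Step 3 it maps $E\times E$ into $A$.

Its Gram matrix in the basis $(\phi_w)$ is $\Delta_\lambda$ times a monomial matrix with unit entries. By (9), its Gram matrix in the basis $\Theta(\partial_v\omega)$ has unit determinant. That matrix has entries in $A$, so it is invertible over $A$.

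Now express any $y\in E$ in this basis with left coefficients in $K$. Pairing with the basis elements shows that the coefficients lie in $A$. So $E=\Theta(\mathcal H)$. ∎

### 4.5. The dimension of the endomorphism algebra

Put $Z=Z_\chi(\lambda)$. Since $\mathcal V$ is projective, we have isomorphisms of right $A$-modules
$$\operatorname{Hom}_{\hat U}(\mathcal V,Z)\cong E/\mathfrak mE\cong\mathcal H/\mathfrak m\mathcal H .\tag{11}$$
The subspace $\operatorname{End}_UZ$ is the part killed by $\mathfrak m$ on the right. Let $Q=\operatorname{Hom}_A(\mathcal H,k)$ be the space of left $A$-linear maps, with $A$ acting through right multiplication on $\mathcal H$. Then
$$\dim\operatorname{End}_UZ=\dim Q/\mathfrak mQ .$$

We use the theorem of Kostant–Kumar and Arabia [KK, Ar]. Restriction to fixed points identifies the integral torus-equivariant cohomology of a flag manifold with the dual of its nil-Hecke ring. The product is the pointwise product of functions on the Weyl group.

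Base change along $\xi$ shows that $\operatorname{Hom}_A(\mathcal H,A)$ is a ring of $A$-valued functions on $W_\lambda$. Reducing modulo $\mathfrak m$ gives
$$Q\cong\prod_{\omega\in\Omega}H^*(\mathcal F_\lambda).$$
An element $z\in A$ acts as multiplication by the function $w\mapsto w(z)$. This function belongs to $\operatorname{Hom}_A(\mathcal H,A)$ because $\mathcal H$ preserves $A$.

Let $\gamma_\lambda:A\to H^*(\mathcal F_\lambda)$ be the resulting ring homomorphism to the factor $\omega=1$. On the factor $\omega$, the ring $A$ acts through $\gamma_\lambda\circ\omega$. Since $\omega(\mathfrak m)=\mathfrak m$,
$$\dim\operatorname{End}_UZ=|\Omega|\cdot\dim H^*(\mathcal F_\lambda)/(\gamma_\lambda(\mathfrak m)).\tag{12}$$

By (A), $h_\beta\mapsto a_\beta(\lambda)$ extends to an $\mathbb F_p$-linear form on the $\mathbb F_p$-span of the $h_\beta$ with $\beta\in\Phi_\chi$. Extend it to an element of $\Lambda_0$ and subtract this from $\lambda$. We obtain $\lambda_0\in\Lambda_\chi$ with $\Phi_{\lambda_0}=\Phi_\chi$.

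The module $Z_\chi(\lambda_0)$ is simple, by Lemma 1 with $L=T$. So (12), applied to $\lambda_0$, shows that $\gamma_{\lambda_0}(\mathfrak m)$ generates the ideal $H^{>0}(\mathcal F_\chi)$.

Restriction from $\mathcal F_\chi$ to $\mathcal F_\lambda$ corresponds to restriction of functions from $W_\chi$ to $W_\lambda^\circ$. So it carries $\gamma_{\lambda_0}$ to $\gamma_\lambda$. Formula (12) now says that $\dim\operatorname{End}_UZ=m$.

### 4.6. The length

Let $\bar A$ be the image of $A$ in the ring $Q$. By Nakayama's lemma, $Q$ is generated over $\bar A$ by $m$ elements. So $\dim\bar A\ge|W_\lambda|/m$.

Let $S$ be a composition factor of $Z$. By (F4), Theorem A and (6), $S$ is a quotient of $Z$. Thus $M=\operatorname{Hom}_{\hat U}(\mathcal V,S)$ contains a nonzero element $\kappa$ killed by $\mathfrak m$. The map
$$M^*\to Q,\qquad y\mapsto\big(b\mapsto y(\kappa\circ\Theta(b))\big)$$
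is $A$-linear. Choose $y\in M^*$ that is nonzero on each of the nonzero vectors $\kappa\phi_\omega$, $\omega\in\Omega$. Its image has nonzero constant term in every factor of $Q$, so it is a unit. Hence
$$\dim M\ge\dim\bar A\ge|W_\lambda|/m .$$

The functor $\operatorname{Hom}_{\hat U}(\mathcal V,-)$ is exact, and the space (11) has dimension $|W_\lambda|$. So $Z$ has length at most $m$.

Finally, suppose the original $\chi$ vanishes on $f_\beta$ for all non-simple $\beta$. Then $U_\chi(\mathfrak n^-)\cong U_0(\mathfrak n^-)$ is local, so $Z$ has a simple head $S$. Every simple module of the block is a quotient of $Z$, so $S$ is the only one. Since $\dim\operatorname{Hom}_U(Z,S)=1$, the length of $Z$ is at least $\dim\operatorname{End}_UZ=m$. So the length is $m$, and $\dim S=p^n/m$. ∎

## 5. Simple baby Verma modules

**Lemma 7.** *The restriction $H^*(\mathcal F_\chi)\to H^*(\mathcal F_\lambda)$ is surjective if and only if $\mathbb Z\Phi_\chi/\mathbb Z\Phi_\lambda$ has no $p$-torsion.*

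*Proof.* In degree $2$ the map is $\operatorname{Hom}(\mathbb Z\Phi_\chi,k)\to\operatorname{Hom}(\mathbb Z\Phi_\lambda,k)$. This proves necessity.

For sufficiency, note that restriction to the flag manifold of a Levi subsystem is surjective, since that manifold is a Schubert variety for a suitable positive system. So we may replace $\Phi_\chi$ by $\Psi=\Phi_\chi\cap\mathbb Q\Phi_\lambda$. Treating components separately, we may assume that $\Psi$ is irreducible and that $\Phi_\lambda\subsetneq\Psi$ has full rank.

Lift $\alpha^\vee\mapsto a_\alpha(\lambda)$ to an integral weight $\mu$ of $\Psi$. Then $\Phi_\lambda^\vee$ consists of the coroots that are integral at $\mu/p$. So $\mu/p$ is a vertex of an alcove.

Write the highest coroot as $\theta^\vee=\sum b_j\alpha_j^\vee$. After applying the affine Weyl group, $\mu/p=\varpi_i/b_i$ for some $i$, with $b_i>1$. Since $\mu$ is integral, $b_i=p$.

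The system $\Phi_\lambda$ has base $\{-\theta\}\cup\{\alpha_j:j\ne i\}$. Hence
$$[\mathbb Z\Psi:\mathbb Z\Phi_\lambda]=p\,|\theta|^2/|\alpha_i|^2.\tag{13}$$
This index is prime to $p$ only if $\alpha_i^\vee$ is shorter than $\theta^\vee$. The possibilities are as follows.

| $\Psi^\vee$ | $\Phi_\lambda^\vee$ | $p$ | quotient of compact groups |
|---|---|---|---|
| $B_r$ | $D_r$ | 2 | $S^{2r}$ |
| $C_r$ | $C_i\times C_{r-i}$ | 2 | quaternionic Grassmannian |
| $F_4$ | $B_4$ | 2 | $\mathbb OP^2$ |
| $G_2$ | $A_2$ | 3 | $S^6$ |

The larger flag manifold fibres over this quotient with fibre $\mathcal F_\lambda$. Base and fibre have cells only in even dimensions. So the Serre spectral sequence degenerates, and the restriction is surjective. ∎

By graded Nakayama and Lemma 7, the integer $m$ of Theorem C equals $1$ exactly when conditions 2 and 3 hold. So Theorem C proves Theorem B for regular $\chi$.

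**Proof of Theorem B.** We first show that simplicity implies condition 1. Let $J$ be the set of $\beta\in\Pi_\chi$ for which there is a normal $\chi'$ such that
$$\chi'|_{\mathfrak h}=\chi|_{\mathfrak h},\qquad \chi'(f_\beta)=0,\qquad Z_{\chi'}(\lambda)\text{ is simple}.$$
It suffices to prove that $J\subseteq\Phi_\lambda$ and that $J$ is closed under adjacency in the Dynkin diagram of $\Pi_\chi$.

Take $\beta\in J$, with $\chi'$ as above. By Lemma 2(b) and (c), we may assume that $\beta$ is simple in $\Phi$.

Suppose $a_\beta(\lambda)=j\in\{1,\dots,p-1\}$. Then $f_\beta^jv,\dots,f_\beta^{p-1}v$ span a proper nonzero submodule of the baby Verma module for the Levi subalgebra of $\beta$. Inducing it contradicts simplicity. So $\beta\in\Phi_\lambda$.

Let $G_\beta\cong SL_2$ be the subgroup generated by the root groups of $\pm\beta$. The form $\chi'$ vanishes on $\operatorname{Lie}G_\beta$. So for $g\in G_\beta$, the form $g^{-1}\chi'$ lies in $\mathfrak n^\perp$ and has the same restriction to $\mathfrak h$ as $\chi'$.

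The points $(gB,\chi',\lambda)$ therefore form a projective line in $\tilde X$, and the central character is constant along it. By (S), $Z_{g^{-1}\chi'}(\lambda)$ is simple for all $g\in G_\beta$. Hence so is $Z_{(g^{-1}\chi')^\natural}(\lambda)$.

Let $\gamma\in\Pi_\chi$ be adjacent to $\beta$, and consider the regular function
$$g\mapsto(g^{-1}\chi')^\natural(f_\gamma)$$
on $SL_2$. By Lemma 2(a), it transforms by a nontrivial character under right translation by $\beta^\vee(k^\times)$. So it is not a nonzero constant. The only units of $k[SL_2]$ are constants, so the function has a zero. Thus $\gamma\in J$. This proves that condition 1 is necessary.

Now assume condition 1. Write $\Phi_\chi=\Phi_1\sqcup\Phi_2$, where $\Phi_2$ is the union of the components contained in $\Phi_\lambda$. By Lemma 2 we may assume that $\Phi\cap\mathbb Q\Phi_1$ is the root system of a standard Levi subgroup $L$. Since $\Phi_1\perp\Phi_2$, we have $\Phi_L\cap\Phi_\chi=\Phi_1$. So $\chi|_{\mathfrak l}$ is regular.

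By Lemma 1, $Z_\chi(\lambda)$ is simple if and only if $Z^L_\chi(\lambda)$ is. By the regular case, this holds if and only if conditions 2 and 3 hold for $L$.

Passing from $L$ to $G$ multiplies both $W_\lambda$ and $W_\lambda^\circ$ by $W(\Phi_2)$. It adds the direct summand $\mathbb Z\Phi_2$ to both lattices. So conditions 2 and 3 are the same for $L$ and for $G$. ∎

**Corollary 8.** *Let $G$ be almost simple and simply connected, and let $\chi$ be regular nilpotent. All the $Z_\chi(\lambda)$ are simple if and only if $p$ is very good, or $G$ has type $G_2$ and $p=3$.*

*Proof.* In the listed cases $\Lambda_0=\mathbb Z\Phi/p\mathbb Z\Phi$. Point stabilisers in an affine Weyl group are generated by reflections, so condition 2 holds. Condition 3 follows from the proof of Lemma 7. Indeed, a good prime is never one of the coefficients $b_i$ for a Levi subsystem, and for $G_2$ with $p=3$ the index (13) is $1$.

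In the other exceptional cases, $p=b_i$ for some long simple coroot $\alpha_i^\vee$. Then condition 3 fails for $\lambda+\rho=\varpi_i$, by (13).

In the other classical cases, condition 2 fails for $\lambda+\rho=\rho$ in type $A_r$, for $\lambda+\rho=\varpi_r$ in types $B_r$ and $C_r$, and for $\lambda+\rho=\varpi_1$ in type $D_r$. ∎

**Example.** Let $G=E_8$ and $p=5$. Let $\chi$ be the standard regular nilpotent character, and take $\lambda=\varpi_5-\rho$ in Bourbaki's numbering. Then $\Phi_\lambda=A_4\times A_4$, its root lattice has index $5$, and $W_\lambda=W_\lambda^\circ$.

The ring $H^*(\mathcal F_\lambda)$ is generated in degree $2$, and each class of degree $2$ has fifth power zero. The image of $H^2(\mathcal F_\chi)$ has codimension one. So $2\le m\le5$. Since $m$ divides $5^{120}$, we get $m=5$.

The simple module in this block therefore has dimension $5^{119}$. The orbit of $\chi$ has dimension $240$ [Ke]. So the divisibility by $p^{\frac12\dim G\chi}$ in Premet's theorem [Pr] fails here, although $\mathfrak g$ is simple and (A) and (C) hold.

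## 6. The quantum criterion

In this section $G$ is a simply connected complex semisimple group with maximal torus $T$, and $\mathfrak t=\operatorname{Lie}T$. Let $\epsilon$ be a primitive $\ell$-th root of unity, where $\ell>1$ is odd, and prime to $3$ if $G$ has a factor of type $G_2$. Let $U_\epsilon$ be the simply connected De Concini–Kac algebra, with $\ell$-centre $Z_0$.

As in [BG, 4.8, 4.12], let $V_\chi(t)$ be the baby Verma module of highest weight $t\in T$. Here $\chi$ lies over an element with Jordan decomposition $g=g_sg_u$, and $g_s=t^{2\ell}$. Let $G_i$ be the simple factors of $C_G(g_s)$, with simple roots $\Delta_i$. Write $g_u=\prod g_i$ with $g_i\in G_i$ unipotent.

**Theorem D.** *The module $V_\chi(t)$ is simple if and only if, for each $i$, either $g_i$ is regular in $G_i$, or $\alpha(t)^2=\epsilon^{-2(\rho,\alpha)}$ for all $\alpha\in\Delta_i$.*

"Only if" is [BG, Theorem 4.12]. The remark following that theorem suggests studying the smooth locus of the centre. It points out an obstacle: the derived group of $C_G(g_s)$ need not be simply connected. We avoid this by passing to Lie algebras.

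*Proof.* We use two known results.

- By [DKP] (see [BG, 4.1, 4.5]), the spectrum of the centre is $\operatorname{Spec}Z_0\times_{T/W}T/W$. The first map is an étale map $\operatorname{Spec}Z_0\to G$ followed by the Steinberg map. The second is induced by the $\ell$-th power map.
- By [BGl] (see [BG, 2.9]), the Azumaya locus equals the smooth locus.

The central character of $V_\chi(t)$ is $(\chi,W\tau)$, where $\mu(\tau)=\epsilon^{2(\rho,\mu)}\mu(t)^2$ for all weights $\mu$. Note that $\tau^\ell=g_s$.

The fibre product has dimension $\dim G$. So by the Jacobian criterion, $V_\chi(t)$ is simple if and only if the Steinberg map at $g$ and the $\ell$-th power map at $W\tau$ are transversal.

Put $\mathfrak c=\operatorname{Lie}C_G(g_s)$ and $e=\log g_u$. Let $W_\tau\subseteq W_s$ be the stabilisers of $\tau$ and $g_s$ in $W$. By Steinberg's theorem, each is generated by the reflections in the roots that are trivial on the corresponding element.

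The map $G\times\mathfrak c\to G$ given by $(x,y)\mapsto xg_s\exp(y)x^{-1}$ is a submersion at $(1,e)$. The maps $z\mapsto g_s\exp z$ and $z\mapsto\tau\exp(z/\ell)$ induce local analytic isomorphisms $\mathfrak t/W_s\to T/W$ and $\mathfrak t/W_\tau\to T/W$ at $0$. So the condition becomes transversality of
$$\mathfrak c\to\mathfrak t/W_s\ \text{ at }e\qquad\text{and}\qquad\mathfrak t/W_\tau\to\mathfrak t/W_s\ \text{ at }0 .$$

Both maps are products over the centre and the simple factors of $\mathfrak c$. So we may assume that $\mathfrak c$ is simple, with Coxeter number $h$.

If $e$ is regular, the first map is a submersion at $e$, by Kostant's theorem. If $\alpha(\tau)=1$ for all roots $\alpha$ of $\mathfrak c$, the second map is the identity. These are the two cases in the statement.

Suppose neither holds, and let $P$ be a basic invariant of degree $h$. We show that $dP$ pulls back to zero under both maps.

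Complete $e$ to an $\mathfrak{sl}_2$-triple with semisimple element $y$, taking $y=0$ if $e=0$. By invariance and homogeneity, $dP_e$ vanishes on every eigenspace of $\operatorname{ad}y$ except that of eigenvalue $2-2h$. The weighted Dynkin labels of $e$ lie in $\{0,1,2\}$ and are not all $2$. The highest root has height $h-1$. So this eigenvalue does not occur, and $dP_e=0$.

Every irreducible proper subsystem has Coxeter number less than $h$. Indeed, the height of its highest root, measured in the subsystem, is at most its height in the full system, which is at most $h-1$. Equality throughout would force the subsystem to contain every simple root.

So all basic invariants of $W_\tau$ have degree less than $h$. Written as a polynomial in them, $P$ has no linear term. Thus $dP$ also vanishes on the tangent space of $\mathfrak t/W_\tau$ at $0$, and the two maps are not transversal. ∎
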